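\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ut}{u^\theta}
\newcommand{\ur}{u^r}
\newcommand{\uz}{u^z}

\title[A Gr\"onwall proof of a logarithmic criterion]{A Gr\"onwall proof of Palasek's logarithmic criterion\\ for the axisymmetric Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Palasek showed that an axisymmetric Navier--Stokes flow cannot blow up if, near the axis, its circulation $\Gamma=r\ut$ is bounded by a small absolute multiple of $(\log r^{-1})^{-5/4}$. We give a short proof, with the explicit constant $1/12$. We put the weight $(\log\|\omega^r/r\|_2)^{3/2}$ on one half of the usual energy for $\omega^r/r$ and $\omega^\theta/r$, and show that the result obeys a linear Gr\"onwall inequality. Vortex stretching is controlled by a single radial multiplier. The proof needs no continuity argument, no Hessian bound for $\ur/r$, and no uniform trace inequality.
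\end{abstract}

\maketitle

\section{Introduction}

Let $u=\ur e_r+\ut e_\theta+\uz e_z$ be an axisymmetric solution of the Navier--Stokes system
\begin{align}\label{eq:nse}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad\operatorname{div}u=0
\end{align}
on $\R^3$, and let $\omega=\operatorname{curl}u$. When $\ut=0$, such solutions stay smooth for all time \cite{Lad68,UY68}. In general, the circulation $\Gamma\coloneqq r\ut$ solves a drift-diffusion equation, and therefore \cite{CL02}
\begin{align}\label{eq:max}
\|\Gamma(t)\|_{L^\infty}\leq M\coloneqq\|\Gamma_0\|_{L^\infty}.
\end{align}
This estimate is scale-invariant, but it is not known to prevent blow-up. One is led to ask how fast $\Gamma$ must vanish at the axis for regularity to follow.

\subsection{Known axisymmetric criteria}
Chen, Fang, and Zhang \cite{CFZ17} proved that any power rate $|\Gamma|\lesssim r^\alpha$, $\alpha>0$, is enough. Logarithmic rates
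\begin{align*}
|\Gamma|\lesssim\ell(r)^{-k},\qquad\ell(r)\coloneqq\log\frac1r,
\end{align*}
were then treated by Q.~S.~Zhang \cite{Z15} for $k>2$, by Lei and Zhang \cite{LZ17} for $k=2$, and by Wei \cite{W16} for $k=\frac32$ with constant one. The exponent $k=\frac54$, with a small constant, is due to Palasek \cite{Pal26}. It was found independently by Zhou \cite{Zho26}, with a very similar proof. Versions in which $\Gamma$ is averaged in $r$ appear in \cite{Cha26,YZ26}.

Recently, Li, Liu, and Zhang \cite{LLZ26} reached $k=\frac14$ by two much longer arguments, one based on total variation projections and one on wavelets. Their preliminary Lemmas 2.1, 2.3, and 3.1, together with a computation in their introduction, can also be assembled into a proof for $k=\frac54$ that is shorter than the original. That route is the closest to ours, and we compare with it in \S\ref{sec:idea}.

\subsection{Main theorems}
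The purpose of this note is to give a simpler proof of the following result. It is \cite[Theorem~1.1]{Pal26}, with the value $\frac1{12}$ for the unspecified absolute constant there.

\begin{theorem}\label{thm:main}
Let $u\in C([0,T_*);H^2)$ be the maximal strong solution of \eqref{eq:nse} arising from an axisymmetric, divergence-free $u_0\in H^2(\R^3)$ with $\Gamma_0\in L^\infty$. Suppose that, for some $\delta_0\in(0,\frac12)$,
\begin{align}\label{eq:hyp}
|\Gamma(t,r,z)|\leq\frac1{12}\,\ell(r)^{-5/4}\qquad(0<r\leq\delta_0,\ z\in\R,\ 0<t<T_*).
\end{align}
Then $T_*=\infty$.
\end{theorem}

We deduce it from an a~priori estimate. Integrals and norms are taken with respect to $dx\coloneqq r\,dr\,dz$, and $\|h\|_{H^1}^2\coloneqq\|h\|_2^2+\|\nabla h\|_2^2$. Write
\begin{align*}
\Omega\coloneqq\frac{\omega^\theta}r,\qquad J\coloneqq\frac{\omega^r}r=-\frac{\partial_z\ut}r,\qquad U\coloneqq\frac{\ur}r.
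\end{align*}
Fix any constant $K$ such that
\begin{align}\label{eq:K}
K\geq\max\{e^6,\delta_0^{-4}\}\qquad\text{and}\qquad\frac1{36}(\log K)^{3/4}\geq6\|u_0\|_2^{1/2}+\frac M{\delta_0},
\end{align}
and set
\begin{align*}
Y(t)\coloneqq K+\|J(t)\|_2^2,\qquad S(t)\coloneqq\log Y(t).
\end{align*}

\begin{theorem}\label{thm:gronwall}
Under the hypotheses of Theorem~\ref{thm:main}, the energy $E\coloneqq\|\Omega\|_2^2+YS^{3/2}$ satisfies
\begin{align*}
\frac{dE}{dt}\leq\big(1+4M^2\|\nabla u\|_2^2\big)E\qquad\text{on }(0,T_*).
\end{align*}
\end{theorem}

\begin{remark}
In \cite{Pal26}, the intermediate step is instead a criterion on one cylinder $\{r\leq r_0\}$, with a threshold depending on the data (Theorem~1.2 there). Our argument bypasses that statement and does not reprove it.
\end{remark}

\subsection{Idea of the proof}\label{sec:idea}
As in \cite{CFZ17,LZ17,W16,Pal26}, we estimate $\Omega$ and $J$ in $L^2$. Up to lower order terms, we will find
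\begin{align}\label{eq:idea}
\frac d{dt}\|\Omega\|_2^2+\|\nabla\Omega\|_2^2\leq S^{3/2}\|\nabla J\|_2^2,\qquad
\frac d{dt}\|J\|_2^2+\|\nabla J\|_2^2\leq\frac12S^{-3/2}\|\nabla\Omega\|_2^2 .
\end{align}
That the two powers of the logarithm balance at $k=\frac54$ is the discovery of \cite{Pal26,Zho26}. We simplify both the way \eqref{eq:idea} is used and the way it is proved.

First, the earlier arguments freeze the number of scales $S$ and add the two inequalities with constant weights. They must then show that the solution never outgrows this choice. In \cite{Pal26,Zho26}, this leads to a superlinear differential inequality, a continuity or comparison argument, and a limit $r_0\to0$. In \cite{LLZ26}, one argues by contradiction at the first time the energy reaches $e^{5N}$, and checks that all errors are $o(e^{5N})$ as $N\to\infty$. Here $S$ is a function of $\|J(t)\|_2$ \emph{alone}, so $S^{3/2}\frac d{dt}\|J\|_2^2$ is itself a time derivative. Thus $S^{3/2}$ is an integrating factor for \eqref{eq:idea}, and there is nothing to bootstrap. Splitting an integral at a power of a norm, in order to produce the logarithm of that norm, is a familiar device from \cite{BG80}.

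Second, those works estimate vortex stretching in three steps: a bound for the Hessian of $U$, a trace inequality that is uniform over the cylinders $\{r=\text{const}\}$, and an estimate of $\Gamma$ in an inner vortex core. We replace all three by testing the elliptic equation for $U$ against $m(r)\partial_rU$, where $m=\ell^{-3/2}$ near the axis. Since $rm'$ is a multiple of the square of the bound in \eqref{eq:hyp}, this gives exactly the integral we need, all the way down to $r=0$.

The first inequality in \eqref{eq:idea} comes from known elementary bounds, arranged so that no cutoff function or far-field remainder appears.

Standard facts are recalled in \S\ref{sec:prelim}. The two nonlinear terms are estimated in \S\ref{sec:source} and \S\ref{sec:stretch}, and the theorems are proved in \S\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

From now on, $u$ is as in Theorem~\ref{thm:main}. By the local theory (see \cite[\S1]{W16} and \cite[\S\S2--3]{CFZ17}), $u\in L^2_{\rm loc}([0,T_*);H^3)$, and $\Omega,J,U$ are smooth and lie in $H^2(\R^3)$ at each positive time. The functions $\|\Omega\|_2^2$ and $\|J\|_2^2$ are continuous on $[0,T_*)$ and $C^1$ on $(0,T_*)$. We also have the energy equality
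\begin{align}\label{eq:energy}
\|u(t)\|_2^2+2\int_0^t\|\nabla u\|_2^2\,dt'=\|u_0\|_2^2,
\end{align}
and the usual continuation criterion \cite[Lemma~3.1]{CFZ17}:
\begin{align}\label{eq:cont}
\text{if }T_*<\infty,\text{ then }\sup_{0\leq t<T_*}\|\Omega(t)\|_2=\infty.
\end{align}

Differentiating $\omega^\theta=\partial_z\ur-\partial_r\uz$ in $z$, and using incompressibility in the form $\partial_z\uz=-2U-r\partial_rU$, we get
\begin{align}\label{eq:U}
\partial_r^2U+\frac3r\partial_rU+\partial_z^2U=\partial_z\Omega.
\end{align}
Since $r\nabla U=\nabla\ur-Ue_r$ and $|\nabla\ur|^2+U^2\leq|\nabla u|^2$, we also have
\begin{align}\label{eq:rU}
r^2|\nabla U|^2\leq2|\nabla u|^2.
\end{align}

Finally, we recall the energy inequalities of \cite{CFZ17,LZ17}.

\begin{lemma}\label{lem:energy}
On $(0,T_*)$,
\begin{align}
\frac d{dt}\|\Omega\|_2^2+2\|\nabla\Omega\|_2^2&\leq4\int\frac{|\ut|}r|J\Omega|\,dx,\label{eq:EO}\\
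\frac d{dt}\|J\|_2^2+\|\nabla J\|_2^2&\leq\|\ut\nabla U\|_2^2.\label{eq:EJ}
\end{align}
\end{lemma}

\begin{proof}
With $\mathcal L\coloneqq\partial_t+u\cdot\nabla-\Delta-\frac2r\partial_r$, the vorticity equation gives
\begin{align*}
\mathcal L\Omega=-2\frac{\ut}rJ,\qquad\mathcal LJ=\frac1r\big(\partial_r\Gamma\,\partial_zU-\partial_z\Gamma\,\partial_rU\big).
\end{align*}
For $h\in\{\Omega,J\}$, we have $\int h\,\mathcal Lh\,dx=\frac12\frac d{dt}\|h\|_2^2+\|\nabla h\|_2^2+\int_\R h(t,0,z)^2dz$. Discarding the last term yields \eqref{eq:EO}. As $\Gamma=0$ on the axis, integration by parts gives
\begin{align*}
\int J\,\mathcal LJ\,dx=\int\ut\big(\partial_zJ\,\partial_rU-\partial_rJ\,\partial_zU\big)\,dx\leq\frac12\|\nabla J\|_2^2+\frac12\|\ut\nabla U\|_2^2,
\end{align*}
which yields \eqref{eq:EJ}.
\end{proof}

In the next two sections, $t\in(0,T_*)$ is fixed and omitted from the notation.

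\section{The source term}\label{sec:source}

We use the fundamental theorem of calculus once in each variable. For smooth $h(r,z)$, we have $h(r,z)=-\int_r^{r+1}\partial_s\big[(r+1-s)h(s,z)\big]\,ds$, so Cauchy--Schwarz gives
\begin{align}\label{eq:radial}
h(r,z)^2\leq2\log\Big(1+\frac1r\Big)\int_0^\infty\big(h^2+|\partial_rh|^2\big)(s,z)\,s\,ds\qquad\text{for all }r>0.
\end{align}
Similarly, $\ut(r,z)^2\leq\int_\R|\ut\partial_z\ut|\,dz'=\int_\R|\ut J|\,r\,dz'$. Integrating in $r$ and using \eqref{eq:energy}, we get
\begin{align}\label{eq:axial}
\int_0^\infty\ut(r,z)^2\,dr\leq\|u\|_2\|J\|_2\leq\|u_0\|_2\,Y^{1/2}\qquad\text{for all }z\in\R.
\end{align}
Both bounds are variants of steps in \cite[Lemmas~2.2 and~2.3]{W16}. The use of the kinetic energy in \eqref{eq:axial}, in place of the enstrophy, appears in \cite[Lemma~2.3]{LLZ26}.

\begin{lemma}\label{lem:source}
We have
\begin{align*}
4\int\frac{|\ut|}r|J\Omega|\,dx\leq S^{3/2}\|J\|_{H^1}^2+\|\Omega\|_{H^1}^2.
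\end{align*}
\end{lemma}

\begin{proof}
Apply \eqref{eq:radial} to $J$ and to $\Omega$, integrate in $r$, and use Cauchy--Schwarz in $z$. This gives
\begin{align*}
4\int\frac{|\ut|}r|J\Omega|\,dx\leq8L\,\|J\|_{H^1}\|\Omega\|_{H^1},\qquad L\coloneqq\sup_z\int_0^\infty|\ut(r,z)|\log\Big(1+\frac1r\Big)\,dr.
\end{align*}
By Young's inequality, it is enough to show that $L\leq\frac14S^{3/4}$.

On the intervals $(0,Y^{-1})$, $(Y^{-1},\delta_0)$, and $(\delta_0,\infty)$, we bound $\log(1+\frac1r)$ by $4r^{-1/4}$, $2\ell(r)$, and $r^{-1}$, respectively. We control $\ut$ on these intervals by \eqref{eq:axial} with Cauchy--Schwarz, by \eqref{eq:hyp}, and by \eqref{eq:max}. Thus
\begin{align*}
L&\leq\Big(\|u_0\|_2\,Y^{1/2}\int_0^{1/Y}\frac{16\,dr}{r^{1/2}}\Big)^{1/2}+\frac16\int_{1/Y}^{\delta_0}\ell(r)^{-1/4}\,\frac{dr}r+M\int_{\delta_0}^\infty\frac{dr}{r^2}\\
&\leq6\|u_0\|_2^{1/2}+\frac29S^{3/4}+\frac M{\delta_0}.
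\end{align*}
Since $S\geq\log K$, \eqref{eq:K} shows that this is at most $(\frac29+\frac1{36})S^{3/4}=\frac14S^{3/4}$.
\end{proof}

\section{The stretching term}\label{sec:stretch}

The next estimate uses a radial multiplier in the manner of Rellich \cite{Rel40} and Morawetz \cite{Mor68}. Without the weight $m$, the same integration by parts is a step in the proofs of the Hessian and trace bounds in \cite[Lemma~2.1]{W16} and \cite[Lemma~2.1]{LLZ26}. With the weight, it is all that we need.

\begin{lemma}\label{lem:stretch}
We have
\begin{align*}
\|\ut\nabla U\|_2^2\leq\frac12S^{-3/2}\|\partial_z\Omega\|_2^2+2M^2\,Y\|\nabla u\|_2^2.
\end{align*}
\end{lemma}

\begin{proof}
Let $\rho\coloneqq Y^{-1/4}$. By \eqref{eq:K}, $\rho\leq\delta_0$ and $\ell(\rho)=S/4\geq\frac32$. Where $r\geq\rho$, \eqref{eq:max} gives $|\ut|^2\leq M^2Yr^2$. By \eqref{eq:rU}, this region contributes at most $2M^2Y\|\nabla u\|_2^2$.

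For the region $r<\rho$, define
\begin{align*}
m(r)\coloneqq\ell\big(\min\{r,\rho\}\big)^{-3/2},\qquad P(r)\coloneqq\int_\R\big(|\partial_rU|^2-|\partial_zU|^2\big)\,dz.
\end{align*}
Then $rm'=\frac32\ell^{-5/2}$ for $r<\rho$, and $m'=0$ for $r>\rho$. Hence $0\leq rm'\leq m\leq8S^{-3/2}$. An integration by parts in $z$, followed by \eqref{eq:U} and Young's inequality, gives
\begin{align*}
P'&=2\int_\R\partial_rU\,(\partial_r^2U+\partial_z^2U)\,dz=\int_\R\Big(2\,\partial_rU\,\partial_z\Omega-\frac6r|\partial_rU|^2\Big)dz\\
&\leq\int_\R\Big(\frac r4|\partial_z\Omega|^2-\frac2r|\partial_rU|^2\Big)dz.
\end{align*}
We multiply by $m$, add $m'P$, and use $m/r\geq m'$ and $m\leq8S^{-3/2}$ to obtain
\begin{align}\label{eq:mP}
(mP)'+m'\int_\R|\nabla U|^2\,dz\leq2S^{-3/2}\,r\int_\R|\partial_z\Omega|^2\,dz\qquad(r\neq\rho).
\end{align}
Because $U\in H^2$, \eqref{eq:radial} applied to $\partial_rU$ and $\partial_zU$ shows that $P(r)=O(\log(1+\frac1r))$. The continuous function $mP$ therefore tends to zero both as $r\to0$ and as $r\to\infty$. Moreover, \eqref{eq:hyp} gives $r|\ut|^2\leq m'$ for $r<\rho$. Integrating \eqref{eq:mP} over $(0,\infty)$, and keeping the constant from \eqref{eq:hyp} in the sharper form $r|\ut|^2\leq m'/216$, we conclude that
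\begin{align*}
\int_{r<\rho}|\ut|^2|\nabla U|^2\,dx\leq\frac1{216}\iint m'|\nabla U|^2\,dr\,dz\leq\frac1{108}S^{-3/2}\|\partial_z\Omega\|_2^2.
\end{align*}
Adding the two regions proves the lemma.
\end{proof}

\section{Main regularity proofs}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:gronwall}]
By \eqref{eq:EO} and Lemma~\ref{lem:source}, and since $\|\Omega\|_2^2+S^{3/2}\|J\|_2^2\leq E$,
\begin{align}\label{eq:one}
\frac d{dt}\|\Omega\|_2^2\leq S^{3/2}\|\nabla J\|_2^2-\|\nabla\Omega\|_2^2+E.
\end{align}
Next, $\frac d{dt}(YS^{3/2})=(S^{3/2}+\frac32S^{1/2})\frac d{dt}\|J\|_2^2$. As $S\geq6$, the factor in parentheses lies between $S^{3/2}$ and $2S^{3/2}$. Hence \eqref{eq:EJ} and Lemma~\ref{lem:stretch} give
\begin{align}\label{eq:two}
\begin{aligned}
\frac d{dt}\big(YS^{3/2}\big)&\leq-S^{3/2}\|\nabla J\|_2^2+2S^{3/2}\|\ut\nabla U\|_2^2\\
&\leq-S^{3/2}\|\nabla J\|_2^2+\|\nabla\Omega\|_2^2+4M^2\|\nabla u\|_2^2\,E.
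\end{aligned}
\end{align}
The sum of \eqref{eq:one} and \eqref{eq:two} is the asserted inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:gronwall}, Gr\"onwall's inequality, and \eqref{eq:energy},
\begin{align*}
\|\Omega(t)\|_2^2\leq E(t)\leq E(0)\exp\big(t+2M^2\|u_0\|_2^2\big)\qquad(0\leq t<T_*).
\end{align*}
In view of \eqref{eq:cont}, $T_*$ cannot be finite.
\end{proof}

\end{document}
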